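\documentclass[reprint,nofootinbib,prd,floatfix]{revtex4-2}

\usepackage{amsmath,amssymb,bm}

\newcommand{\dif}{\mathrm{d}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\kB}{k_{\mathrm{B}}}
\newcommand{\Msun}{\mathrm{M}_\odot}
\newtheorem{result}{Result}

\begin{document}

\title{Earliest Structures formed by Nonadiabatic Pressure Perturbations \protect\\ obey Sharp Relativistic Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A maximum principle is derived for linear perturbations of closed, flat, and open Friedmann-Lema\^itre-Robertson-Walker universes. It determines how early, and how massive, a structure seeded by nonadiabatic pressure can be. First, the gravitational potential is shown to be a positive average of the nonadiabatic pressure over the past sound cone if and only if one explicit background function is nonnegative. Then the evolution of a monatomic gas after decoupling is solved exactly in position space. This gives the best possible bounds on the potential, the displaced mass, and the growing density contrast, at every time and for seeds of every shape. The optimal seed is a cold core in a hot shell. With a temperature amplitude of $20\%$ it reaches unit contrast at redshift $z\approx150$, compared with the value $z\approx49$ found recently for plane waves, and no seed of that amplitude grows faster. Finally, Compton heating and drag are included. A bound is proved that holds for all wavelengths and all nonincreasing ionization histories. If one particle in a thousand is a free electron at decoupling, the root-mean-square density contrast produced by a temperature seed stays below $\sqrt3$ times that of the seed until $z=7$. Such seeds therefore form early structures in a thermally isolated gas, but not in a gas coupled to the background radiation.
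\end{abstract}

\maketitle

\section{Introduction}

The first bound objects grew from seeds that were present when matter and radiation decoupled. Miedema~\cite{Miedema} has proposed that these seeds were nonadiabatic perturbations of the gas pressure, so that cold dark matter would not be needed. He derived a gauge-invariant evolution equation for a monatomic gas and integrated it numerically for plane waves. For a relative temperature perturbation of $-0.2$, the fastest wave has a length of $6.4\,$pc at decoupling and reaches unit contrast at $z\approx49$. Masses up to $1.2\times10^6\,\Msun$ do so by $z\approx7$. Two questions decide whether this mechanism explains the earliest structures. First, what is the most that a seed of given amplitude can achieve, whatever its shape? Second, does the mechanism survive heat exchange between gas and radiation? This article answers both questions within linear theory.

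The perturbation theory of Friedmann-Lema\^itre-Robertson-Walker (\textsc{flrw}) universes goes back to Lifshitz~\cite{Lifshitz}. Its gauge-invariant form, including entropy perturbations and their long-wavelength solutions, is due to Bardeen~\cite{Bardeen}, Kodama and Sasaki~\cite{KS}, and Mukhanov \textit{et al.}~\cite{MFB,Mukhanov}. Fourier modes with gas pressure are solved in Refs.~\cite{Weinberg,GnedinHui,Nusser}. Bashinsky and Bertschinger~\cite{BB} developed the position-space description, and obtained Green's functions for adiabatic perturbations before decoupling. Allen and Rendall~\cite{AR} derived energy estimates and asymptotics for barotropic fluids. Naoz and Barkana~\cite{NB} followed gas temperature perturbations with Compton heating numerically. At the nonlinear level, Liu~\cite{Liu} constructed unstable Newtonian solutions with a special entropy profile, and Bernhardt \textit{et al.}~\cite{BFW} proved the stability of the Einstein-de Sitter universe for a class of polytropic fluids.

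These works leave the two questions open. Firstly, a structure forms at a place where many Fourier modes add up, and neither a single mode nor an energy estimate gives the largest value that the sum can reach. Secondly, although Compton scattering is well known to erase temperature perturbations quickly, the pressure gives the gas an impulse while it lasts. Gravity then amplifies this impulse, and its effect must be controlled on all scales at once.

This article removes both limitations. It gives a necessary and sufficient condition for a pointwise maximum principle, for any equation of state and spatial curvature. It replaces the plane-wave results of Ref.~\cite{Miedema} by an exact solution and by optimal bounds over all seeds. It also bounds the growth in the presence of heating and drag, uniformly in the wavelength. To our knowledge these three results are new. The tools behind them are classical: spherical means~\cite{Helgason}, iteration with the positive propagator of the three-dimensional wave equation~\cite{John}, and amplitude functions of the Sonin-P\'olya type~\cite{Szego}.

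\section{Development and Overview}

Section~\ref{sec:eos} gives the equations of state. In Sec.~\ref{sec:wave}, the linearized Einstein equations are reduced to a wave equation in which the distance traveled by sound serves as time. The maximum principle, Result~\ref{res:max}, follows in Sec.~\ref{sec:max}.

Section~\ref{sec:flat} treats the flat universe. The optimal bounds after decoupling form Result~\ref{res:sharp}, and the bound with heat exchange is Result~\ref{res:heat}. Conclusions are drawn in Sec.~\ref{sec:concl}.

Appendix~\ref{app:Q} verifies the condition of the maximum principle for two equations of state. Appendix~\ref{app:heat} proves Result~\ref{res:heat}. Appendix~\ref{app:compare} solves the post-decoupling equation of Ref.~\cite{Miedema} in closed form and relates its variable and initial values to ours.

All statements concern first-order perturbations. As in Ref.~\cite{Miedema}, a structure is said to have formed when its linear density contrast reaches one. All quoted numbers are evaluations of closed formulas. We use $c=1$ and $\kappa=8\pi G_{\mathrm N}$.

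\section{Equations of State}
\label{sec:eos}

Consider a perfect fluid with particle number density $n$, energy density $\varepsilon$, and pressure $p=p(n,\varepsilon)$. A subscript $1$ marks a perturbation, and a dot is a derivative with respect to proper time $t$. The background quantities
\begin{equation}
 h:=\varepsilon+p,\qquad \beta^2:=\dot p/\dot\varepsilon
\end{equation}
are assumed smooth and positive. The nonadiabatic pressure is
\begin{equation}
 \Pi:=p_1-\beta^2\varepsilon_1=\left(\frac{\partial p}{\partial s}\right)_{\!\varepsilon}s_1 ,
 \label{eq:Pi}
\end{equation}
where $s$ is the entropy per particle. The perturbation $s_1$ is gauge-invariant. Without heat exchange it is independent of time.

Before decoupling, $\varepsilon=a_{\mathrm B}T^4+nm$ and $p=\frac13a_{\mathrm B}T^4$. Put $y:=3nm/(4a_{\mathrm B}T^4)$, which is proportional to the scale factor $a$. Let $\mathcal S$ be the perturbation of $\ln(n/T^3)$. Then $h=nm(1+y)/y$, and varying $p$ at fixed $\varepsilon$ gives
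\begin{equation}
 \beta^2=\frac1{3(1+y)},\qquad \frac\Pi h=-\frac{y\,\mathcal S}{3(1+y)^2}.
 \label{eq:eos-rad}
\end{equation}

After decoupling, $\varepsilon=nm+\frac32n\kB T$ and $p=n\kB T$. Put $\zeta:=5\kB T/(2m)\propto a^{-2}$ and $\Theta:=2s_1/(3\kB)$. Then $h=nm(1+\zeta)$ and
\begin{equation}
 \beta^2=\frac{2\zeta}{3(1+\zeta)},\qquad \frac\Pi h=\frac{\kB T}{m}\frac{\Theta}{(1+\zeta)^2}.
 \label{eq:eos-gas}
\end{equation}
We call $\Theta(\bm x)$ the \emph{seed}. In a cold gas of initially uniform density it is the initial relative temperature perturbation. It is the quantity $\delta_T(t_\dec,\bm x)$ of Ref.~\cite{Miedema}.

\section{Evolution Equation for the Potential}
\label{sec:wave}

In the longitudinal gauge the metric is
\begin{equation}
 \dif s^2=-(1+2\Phi)\dif t^2+a^2(1-2\Phi)\tilde g_{ij}\dif x^i\dif x^j ,
\end{equation}
where $\tilde g_{ij}$ has constant curvature $K=+1,0,-1$ and Laplacian $\nabla^2$. The function $\Phi$ is Bardeen's gauge-invariant potential. With $H:=\dot a/a$ and any cosmological constant $\Lambda$, the background obeys $\dot H=-\frac12\kappa h+K/a^2$.

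Write the fluid velocity as $u_i=\partial_iV$. The energy density perturbation on slices orthogonal to the flow is $\varepsilon_{\mathrm c}:=\varepsilon_1-3HhV$. The two constraints and the Euler equation are~\cite{Bardeen,MFB}
\begin{subequations}
\label{eq:basic}
\begin{align}
 (\nabla^2+3K)\Phi&=\tfrac12\kappa a^2\varepsilon_{\mathrm c},\\
 \dot\Phi+H\Phi&=-\tfrac12\kappa hV,\\
 \dot V+\Phi&=-(\beta^2\varepsilon_{\mathrm c}+\Pi)/h .
\end{align}
\end{subequations}
To isolate the structure made by nonadiabatic pressure, we impose
\begin{equation}
 \Phi=\dot\Phi=0\quad\text{at }t=t_0 .
 \label{eq:init}
\end{equation}
By the constraints, the energy density and the flow are then initially unperturbed.

Introduce the comoving sound distance and a weight,
\begin{equation}
 \sigma:=\int_{t_0}^t\frac{\beta\,\dif t'}{a},\qquad f:=\left(\frac{\beta}{a^2h}\right)^{1/2}.
\end{equation}
The function $u:=af\Phi$ satisfies
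\begin{subequations}
\label{eq:wave}
\begin{align}
 &u_{\sigma\sigma}-(\nabla^2-K)u-Qu=J,\\
 &Q:=\frac{\kappa a^2h}{2\beta^2}+4K+\frac{f_{\sigma\sigma}}f,\qquad J:=\frac{\kappa a^3f}{2\beta^2}\,\Pi .
 \label{eq:Q}
\end{align}
\end{subequations}
To derive this, put $U:=a\Phi$ and eliminate $V$ and $\varepsilon_{\mathrm c}$ from Eqs.~(\ref{eq:basic}):
\begin{equation}
 \frac{\partial}{\partial t}\frac{\dot U}{ah}-\frac{\kappa U}{2a}-\frac{\beta^2}{a^3h}(\nabla^2+3K)U=\frac{\kappa\Pi}{2h}.
 \label{eq:U}
\end{equation}
Multiplication by $a/\beta$ turns the first term into $(f^2U_\sigma)_\sigma=fu_{\sigma\sigma}-f_{\sigma\sigma}u$. Division by $f$ then gives Eqs.~(\ref{eq:wave}).

\section{Maximum Principle}
\label{sec:max}

Fix an interval $t_0\le t\le t_1$. If $K=+1$, assume $\sigma<\pi$, so that sound has not crossed the universe. In this section $\Pi(t,\bm x)$ is any smooth function.

\begin{result}
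\label{res:max}
For solutions with initial values~(\ref{eq:init}), the implication
\begin{equation}
 \Pi\ge0\ \text{everywhere}\quad\Longrightarrow\quad\Phi\ge0\ \text{everywhere}
\end{equation}
holds if and only if $Q\ge0$ throughout the interval. In that case, if $|\Pi(t,\bm x)|\le\bar\Pi(t)$, then
\begin{equation}
 |\Phi(t,\bm x)|\le\bar\Phi(t),
 \label{eq:maxprinciple}
\end{equation}
where $\bar\Phi$ is the spatially constant solution with source $\bar\Pi$. Equality holds at $(t,\bm x)$ if $\Pi=\bar\Pi$ in the past sound cone of that point.
\end{result}

The proof uses the mean $M_r$ of a function over the geodesic sphere of radius $r$. Let $S_K(r)=\sin r$, $r$, $\sinh r$ for $K=+1,0,-1$. Darboux's equation~\cite{Helgason} states that
\begin{equation}
 \nabla^2M_r=\bigl[\partial_r^2+2(S_K'/S_K)\partial_r\bigr]M_r .
\end{equation}
Since $S_K''=-KS_K$, it is equivalent to
\begin{equation}
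 (\nabla^2-K)(S_KM_r)=\partial_r^2(S_KM_r).
 \label{eq:darboux}
\end{equation}
For $Q=0$, the solution of Eqs.~(\ref{eq:wave}) with zero initial values is therefore
\begin{equation}
 (WJ)(\sigma):=\int_0^\sigma S_K(\sigma-\sigma')\,M_{\sigma-\sigma'}J(\sigma')\,\dif\sigma' .
\end{equation}
For general $Q$ one has $u=W(J+Qu)$, and hence
\begin{equation}
 u=WJ+WQWJ+WQWQWJ+\cdots .
 \label{eq:series}
\end{equation}
On the interval considered, $0\le S_K(r)\le Cr$ for some constant $C$. The term with $j$ factors $Q$ is thus bounded by
\[
 C^{j+1}(\sup|Q|)^j\,\frac{\sigma^{2j+2}}{(2j+2)!}\,\sup|J| ,
\]
where the last supremum is over the past sound cone. So the series converges, and the same estimate gives uniqueness.

Suppose that $Q\ge0$. Every term of~(\ref{eq:series}) then maps nonnegative functions to nonnegative functions, and it depends only on the source in the past sound cone. Applying this to $\bar\Pi\pm\Pi$ proves~(\ref{eq:maxprinciple}) and the case of equality.

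Conversely, suppose that $Q\le-Q_0<0$ on an interval $[\sigma_1-\tau,\sigma_1]$. We use sources that are radial about a point $\bm x$. For radial functions $(\nabla^2-K)u=S_K^{-1}\partial_r^2(S_Ku)$. Multiplication by $S_K(r)/r$ therefore converts the problem to the flat one without changing the value at $\bm x$. In flat space, the kernel of $W^2$ equals $1/(8\pi)$ inside the cone, and a cone of height $\tau$ has volume $\pi\tau^4/3$. Choose $0\le J\le1$, supported strictly inside the cone of height $\tau$ with apex $(\sigma_1,\bm x)$, and equal to one on half of its volume. At the apex, the first term of~(\ref{eq:series}) vanishes, the second is at most $-Q_0\tau^4/48$, and the remainder is $O(\tau^6)$. Thus $\Phi<0$ there for small $\tau$, which completes the proof.

For an entropy perturbation~(\ref{eq:Pi}) with $(\partial p/\partial s)_\varepsilon$ of one sign, Result~\ref{res:max} has a simple meaning. The potential is a fixed function of time multiplied by an \emph{average} of $s_1$, with positive weight, over the ball of radius $\sigma$. Thus the familiar long-wavelength solution is a pointwise upper bound on all scales. No arrangement of the seed can focus sound waves into a deeper potential well.

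Appendix~\ref{app:Q} shows that, for $K\ge0$ and any $\Lambda$, one has $Q>0$ for the mixture~(\ref{eq:eos-rad}) at all times and for the gas~(\ref{eq:eos-gas}) whenever $\beta\le\frac23$. It also gives explicit sufficient conditions for $K=-1$.

\section{Application: Flat FLRW Universe}
\label{sec:flat}

Let $K=0$ and $H>0$. Then $\bar\Phi$ can be found by quadrature. Since $\dot H=-\frac12\kappa h$, the function $U=H$ solves Eq.~(\ref{eq:U}) without source. Reduction of order gives
\begin{equation}
 \bar\Phi=\frac Ha\int_{t_0}^t aZ\,\frac{\dif}{\dif t'}\!\left(\frac1H\right)\dif t',\qquad
 Z:=\int_{t_0}^t\frac{H\bar\Pi}{h}\,\dif t' .
 \label{eq:Phibar}
\end{equation}
The functions $a$, $Z$, and $1/H$ are nondecreasing, so $\bar\Phi\le Z$. If $a\propto t^{2/3}$ at late times and $Z$ converges, then $\bar\Phi\to\frac35Z(\infty)$.

\subsection{Era before Decoupling}

Let $|\mathcal S|\le\eta$. By Eq.~(\ref{eq:eos-rad}), $Z=\frac13\eta\int\dif y/(1+y)^2\le\frac13\eta$. Consequently,
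\begin{equation}
 |\Phi(t,\bm x)|\le\tfrac13\sup|\mathcal S|
\end{equation}
at every point and time. For $\Lambda=0$ and $t_0\to0$, the best constant tends to $\frac15$ as matter comes to dominate. This is the known long-wavelength value for isocurvature perturbations~\cite{MFB,Mukhanov}, which provides a check on Eqs.~(\ref{eq:wave}) and~(\ref{eq:Phibar}).

\subsection{Era after Decoupling}

Take $t_0=t_\dec$ and $|\Theta|\le\eta$. Since $T\propto a^{-2}$, Eq.~(\ref{eq:eos-gas}) gives $Z\le\frac12\eta\,\kB T_\dec/m$. Hence, for any $\Lambda$ and $\beta\le\frac23$,
\begin{equation}
 |\Phi(t,\bm x)|\le\frac{\kB T_\dec}{2m}\,\eta .
\end{equation}

From here on we adopt the background of Ref.~\cite{Miedema}. That is, $\Lambda=0$, $a\propto t^{2/3}$, and $\zeta<10^{-9}$ is neglected in comparison with one. No restriction is placed on the scale of the seed. Set $a(t_\dec)=1$, and define
\begin{equation}
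 R:=\frac{2\beta_\dec}{H_\dec},\qquad \ell:=\frac R{\sqrt a},\qquad L:=R-\ell .
\end{equation}
Since $\beta\propto a^{-1}$, one finds $\sigma=L$. Thus $R$ is the total comoving distance that sound will ever travel, and $\ell$ is the part that remains. Furthermore, $f$ is constant and $Q=6/\ell^2$.

Define the density contrast $\delta$ and its potential $\chi$ by
\begin{equation}
 \delta:=\frac{\varepsilon_{\mathrm c}}\varepsilon=\nabla^2\chi,\qquad
 \Phi=\frac{10\,\kB T_\dec}{m}\frac{\chi}{aR^2}.
 \label{eq:chi}
\end{equation}
The comoving displacement of the gas is $-\nabla\chi$. Equations~(\ref{eq:wave}) become
\begin{equation}
 \chi_{\ell\ell}-\nabla^2\chi-\frac6{\ell^2}\chi=\tfrac35\Theta,
 \label{eq:chi-wave}
\end{equation}
with $\chi=\chi_\ell=0$ at $\ell=R$.

\subsubsection{Exact Solution}

Write $M_r$ for the mean of $\Theta$ over the sphere of radius $r$ about $\bm x$. The solution of Eq.~(\ref{eq:chi-wave}) is
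\begin{subequations}
\label{eq:exact}
\begin{align}
 \chi(\ell,\bm x)&=\frac35\int_0^L P(\ell,r)\,rM_r\,\dif r,\\
 P(\ell,r)&:=1+\frac{3r\,[(R-r)^2-\ell^2]}{2R\ell^2}.
\end{align}
\end{subequations}
To verify this, note that
\begin{equation}
 P_{\ell\ell}-\frac{6P}{\ell^2}=P_{rr}=\frac{9r/R-6}{\ell^2}.
 \label{eq:P}
\end{equation}
Also, $P=1$ both at $r=0$ and at $r=L$. Differentiating the identity $P(\ell,R-\ell)=1$ shows that $P_\ell=P_r$ at $r=L$, and their common value is $-3L/(R\ell)$. Put $v:=rM_r$, so that $v(0)=0$ and $v_r(0)=\Theta(\bm x)$. By Eq.~(\ref{eq:darboux}), $\nabla^2v=v_{rr}$. Differentiation in $\ell$, and two integrations by parts in $r$, give
\begin{align*}
 \tfrac53\chi_{\ell\ell}&=\bigl[v_r-P_\ell v\bigr]_{r=L}+\int_0^LP_{\ell\ell}\,v\,\dif r,\\
 \tfrac53\nabla^2\chi&=\bigl[v_r-P_rv\bigr]_{r=L}-\Theta(\bm x)+\int_0^LP_{rr}\,v\,\dif r .
\end{align*}
Subtracting these and using~(\ref{eq:P}) yields Eq.~(\ref{eq:chi-wave}). The initial values hold because $L=0$ at $\ell=R$.

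The second line is an exact formula for the density contrast:
\begin{align}
 \delta=\delta_{\mathrm f}+\frac35\biggl[&M_L-\Theta(\bm x)+\frac{3L^2}{R\ell}M_L\nonumber\\
 &+\frac1{\ell^2}\int_0^L r\Bigl(\frac{9r}R-6\Bigr)M_r\,\dif r\biggr],
 \label{eq:delta}
\end{align}
where
\begin{equation}
 \delta_{\mathrm f}:=\tfrac35\,r\,\partial_rM_r\big|_{r=L},\qquad |\delta_{\mathrm f}|\le\tfrac35R\sup|\nabla\Theta| .
\end{equation}
The term $\delta_{\mathrm f}$ describes the passage of a sound front through $\bm x$. It has the same form without gravity, and it does not grow. It cannot be bounded by $\eta$ alone, because a steep front can be focused on a point. For this reason it is kept separate in the pointwise density bound below.

\subsubsection{Optimal Bounds}

\begin{result}
\label{res:sharp}
For every smooth seed with $|\Theta|\le\eta$, at every point and for every $a>1$,
\begin{subequations}
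\begin{align}
 |\Phi|&\le\frac3{10}\frac{\kB T_\dec}m\,\eta\left(1-\frac5{a^2}+\frac4{a^{5/2}}\right),\label{eq:b1}\\
 |\nabla\chi|&\le\frac3{40}\,\eta R\,\frac{(a-1)(a+3)}a,\label{eq:b2}\\
 |\delta-\delta_{\mathrm f}|&\le\eta B(a),\label{eq:b3}
\end{align}
\end{subequations}
where
\begin{equation}
 B(a):=\begin{cases}\dfrac65+\dfrac{18}5\dfrac{(\sqrt a-1)^2}{\sqrt a},& a\le9,\\[2ex]
 \dfrac65+\dfrac8{15}\,a,& a\ge9 .\end{cases}
\end{equation}
None of these bounds can be lowered at any time. This remains true for~(\ref{eq:b3}) if only seeds with $\delta_{\mathrm f}=0$ at the given point and time are admitted.
\end{result}

We prove the three bounds in turn. Some of the extremal seeds are step functions. They can be approximated by smooth seeds of the same amplitude.

Since $P>0$, the largest value of $\chi$ is reached for $\Theta=\eta$ in the ball of radius $L$. Then
\[
 \chi=\frac35\eta\left(\frac{R^4}{20\ell^2}-\frac{\ell^2}4+\frac{\ell^3}{5R}\right),
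\]
and Eq.~(\ref{eq:chi}) gives~(\ref{eq:b1}).

Next, $\chi$ is the convolution of $\frac35\Theta$ with the kernel $P/(4\pi r)$, cut off at $r=L$. This kernel is a decreasing function of $r$. Its total variation along a straight line is therefore twice its value at the point closest to the origin. Integrating over all lines parallel to a unit vector $\bm e$, we find that the derivative of the kernel along $\bm e$ has total absolute weight
\begin{align*}
 \int_0^LP\,\dif r&=L+\frac{L^3(R+3\ell)}{8R\ell^2}\\
 &=R\,\frac{(a-1)(a+3)}{8a}.
\end{align*}
This proves~(\ref{eq:b2}). Equality holds for a seed equal to $\pm\eta$ on the two sides of a plane through $\bm x$.

Finally, Eq.~(\ref{eq:delta}) and $|M_r|\le\eta$ give
\[
 |\delta-\delta_{\mathrm f}|\le\frac35\eta\left[2+\frac{3L^2}{R\ell}+\frac1{\ell^2}\int_0^Lr\Bigl|\frac{9r}R-6\Bigr|\dif r\right].
\]
The integral equals $3L^2\ell/R$ for $L\le\frac23R$, that is, for $a\le9$. Otherwise it equals $\frac89R^2-3L^2\ell/R$. This proves~(\ref{eq:b3}).

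To see that~(\ref{eq:b3}) is optimal, take $\Theta=-\eta$ for $r<r_0$ and $\Theta=+\eta$ for $r_0<r<R$. The values for $r>R$ never affect the center. Once $L>r_0$, one has $\delta_{\mathrm f}=0$ at the center, and Eq.~(\ref{eq:delta}) gives
\begin{equation}
 \delta=\frac65\eta\left[1+\frac{3r_0^2(R-r_0)}{R^3}\,a\right].
 \label{eq:core}
\end{equation}
For $a>9$ this equals $\eta B(a)$ when $r_0=\frac23R$. For $a\le9$ it tends to $\eta B(a)$ as $r_0\to L$. The proof is complete.

By the divergence theorem, the bound~(\ref{eq:b2}) also controls the \emph{full} density contrast, including $\delta_{\mathrm f}$, after averaging. The mean of $\delta$ over a ball of radius $r_{\mathrm b}$ obeys
\begin{equation}
 |\langle\delta\rangle|\le\frac9{40}\,\eta\,\frac R{r_{\mathrm b}}\,\frac{(a-1)(a+3)}a .
 \label{eq:mean}
\end{equation}
The constant is optimal as $r_{\mathrm b}/R\to\infty$, because the edge of a large cold ball in hot surroundings is locally a plane step.

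\subsubsection{Cosmological Quantities}

We use the values of Ref.~\cite{Miedema}: $z_\dec=1090$, a present Hubble constant of $67.66\,\mathrm{km\,s^{-1}Mpc^{-1}}$, a present radiation temperature of $2.725\,$K, and the proton mass for $m$. Then $T_\dec=2973\,$K, $H_\dec=7.90\times10^{-14}\,\mathrm s^{-1}$, and $\beta_\dec=6.40\,\mathrm{km\,s^{-1}}$. The radius $R$ and the background mass inside it are
\begin{equation}
 R=5.25\,\mathrm{pc},\qquad M_R=1.0\times10^5\,\Msun .
\end{equation}
The redshift is given by $1+z=1091/a$.

\subsubsection{Structure Formation}

The seed that grows fastest at late times is a cold core of radius $\frac23R=3.5\,$pc and mass $3.0\times10^4\,\Msun$, inside a hot shell that extends to $R$. Its central contrast grows as $\frac8{15}\eta a$. The best plane wave with the same amplitude and initial values grows as $0.218\,\eta a$ (Appendix~\ref{app:compare}), which is $2.4$ times slower.

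Apart from passing sound fronts, the earliest possible formation time is the solution of $\eta B(a)=1$. By~(\ref{eq:mean}), a ball whose mean contrast has reached one has a background mass
\begin{equation}
 M\le M_R\left[\frac9{40}\,\eta\,\frac{(a-1)(a+3)}a\right]^3 .
 \label{eq:mass}
\end{equation}
Table~\ref{tab:bounds} lists both limits. For $\eta=0.2$, unit contrast is reached at $a=7.2$, or $z\approx150$. This is $7$ million years after the Big Bang, compared with $40$ million years in Ref.~\cite{Miedema}. On the other hand, no seed of this amplitude brings more than $2.4\times10^7\,\Msun$ to unit mean contrast by $z=7$. By~(\ref{eq:b1}), the depth $m|\Phi|/\kB$ of its linear potential wells never exceeds $180\,$K.

\begin{table}[t]
\caption{Highest formation redshift, and upper bound~(\ref{eq:mass}) on the mass at $z=7$, for seeds of any shape in a thermally isolated gas.\label{tab:bounds}}
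\begin{ruledtabular}
\begin{tabular}{ccc}
 $\eta$ & $z$ & $M/\Msun$\\ \hline
 $0.05$ & $30$ & $3.8\times10^5$\\
 $0.10$ & $65$ & $3.0\times10^6$\\
 $0.15$ & $105$ & $1.0\times10^7$\\
 $0.20$ & $150$ & $2.4\times10^7$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Heat Exchange with the Background Radiation}

So far the entropy of each fluid element has been constant, as in Ref.~\cite{Miedema}. In the actual universe, the remaining free electrons couple the gas to the radiation. On parsec scales, far below the photon mean free path, the radiation acts as a uniform bath with temperature $T_\gamma\propto a^{-1}$.

We use the standard small-scale equations for this situation. They are Eqs.~(7), (13), and~(14) of Ref.~\cite{NB} without dark matter, supplemented by Compton drag~\cite{Peebles}. They treat the electron fraction $x_{\mathrm e}$ as spatially uniform and the mean particle mass as constant. Effects of perturbed ionization are studied in Refs.~\cite{Lewis,VH} and are not included here.

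Let a prime denote a derivative with respect to $N:=\ln a$. The background temperature obeys
\begin{subequations}
\label{eq:T}
\begin{align}
 T'&=-2T+g_{\mathrm C}(T_\gamma-T),\qquad T(0)=T_\gamma(0),\\
 g_{\mathrm C}&:=\frac{8\sigma_{\mathrm T}a_{\mathrm B}T_\gamma^4x_{\mathrm e}}{3m_{\mathrm e}H}=4.86\times10^5\,x_{\mathrm e}\,a^{-5/2},
\end{align}
\end{subequations}
where $\sigma_{\mathrm T}$ is the Thomson cross section. For wavenumber $q>0$, the density contrast and the relative temperature perturbation $\delta_T$ satisfy
\begin{subequations}
\label{eq:heat}
\begin{align}
 \delta''+(\tfrac12+g_{\mathrm d})\delta'-\tfrac32\delta&=-\mu^2(\delta+\delta_T),\label{eq:heat-a}\\
 \delta_T'&=\tfrac23\delta'-g\,\delta_T ,
\end{align}
\end{subequations}
with
\begin{equation}
 \mu^2:=\frac{q^2\kB T}{ma^2H^2},\quad g:=g_{\mathrm C}\frac{T_\gamma}T,\quad g_{\mathrm d}:=\frac{m_{\mathrm e}}{2m}g_{\mathrm C}.
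\end{equation}
For $x_{\mathrm e}=0$ these equations are equivalent to Eq.~(\ref{eq:chi-wave}).

\begin{result}
\label{res:heat}
Let $x_{\mathrm e}\ge0$ be any continuously differentiable, nonincreasing function of time. Define
\begin{equation}
 I(N):=\int_0^N e^{-N'-\Gamma(N')}\,\dif N',\qquad \Gamma(N):=\int_0^Ng\,\dif N' .
\end{equation}
For every wavenumber, the solution of Eqs.~(\ref{eq:heat}) with $\delta=\delta'=0$ and $\delta_T=\Theta$ at decoupling obeys
\begin{equation}
 |\delta|\le|\Theta|\,\max\bigl\{\sqrt3,\ \sqrt6\,I\,a\bigr\}.
 \label{eq:heatbound}
\end{equation}
\end{result}

The proof is given in Appendix~\ref{app:heat}. Because the bound is independent of $q$, it also holds for the root-mean-square values of any square-integrable or statistically homogeneous seed. We do not claim that its constants are optimal.

If $g\ge g_*$ for $0\le N\le N_*$, then
\begin{equation}
 I\le\frac1{1+g_*}+e^{-g_*N_*}.
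\end{equation}
Assume only that $x_{\mathrm e}\ge10^{-3}$ for $1068\le z\le1090$. The standard fit to the recombination history~\cite{JW} gives about $10^{-2}$ in this range for a universe of baryons alone, and more for the observed baryon density. With $N_*=0.02$ we may take $g_*=460$, so that $I\le2.3\times10^{-3}$. For $z\ge7$ we have $a\le137$, and therefore $\sqrt6\,Ia<0.8$. Consequently, as long as the gas has not been reionized,
\begin{equation}
 |\delta|\le\sqrt3\,|\Theta|\qquad\text{on all scales, for }z\ge7 .
 \label{eq:nogo}
\end{equation}
A plane wave of amplitude $0.2$ thus stays below a contrast of $0.35$, whatever its wavelength.

\section{Summary and Conclusion}
\label{sec:concl}

The potential generated by nonadiabatic pressure in an \textsc{flrw} universe obeys a maximum principle exactly when the function $Q$ of Eq.~(\ref{eq:Q}) is nonnegative. The long-wavelength solution is then the optimal pointwise bound for perturbations of every scale and shape. This holds in general relativity for any equation of state with $h,\beta^2>0$, any spatial curvature, and any cosmological constant.

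\subsection{Results for a Flat FLRW Universe}

For a thermally isolated monatomic gas, the response to a seed is given by the elementary formula~(\ref{eq:exact}). It yields optimal bounds on the potential, the displacement, and the growing density contrast at every time. A cold core in a hot shell grows $2.4$ times faster than any plane wave. With an amplitude of $20\%$, such a seed reaches unit contrast at $z\approx150$.

When the gas exchanges heat with the radiation, the growing contrast is bounded by a multiple of $Ia$. Here $I$ is approximately the ratio of the Compton heating time to the Hubble time at decoupling. This bound is uniform in the wavelength and in the later recombination history.

\subsection{Conclusion}

Within linear theory, the mechanism of Ref.~\cite{Miedema} can work considerably earlier than plane waves suggest, and Result~\ref{res:sharp} gives its exact limit. However, it requires a thermally isolated gas. Under the standard equations for Compton coupling, temperature seeds in an initially uniform gas are amplified by at most a factor $\sqrt3$, in the root-mean-square sense, before $z=7$.

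This conclusion does not apply to density perturbations that already exist at decoupling. Appendix~\ref{app:compare} shows that the initial values of Ref.~\cite{Miedema} contain such a perturbation, of $12\%$ for $\Theta=-0.2$. Nor does it apply to nonadiabatic pressure that heat exchange cannot erase, such as that due to a varying chemical composition. The evolution beyond unit contrast has not been addressed.

\appendix

\section{Verifying the Condition $Q\ge0$}
\label{app:Q}

We use $\partial_\sigma=(a/\beta)\partial_t$ and $\dot H=-\frac12\kappa h+K/a^2$. Constant factors in $f$ do not affect $Q$.

\subsection{Radiation and Matter}

By Eq.~(\ref{eq:eos-rad}) we may take $f=a(1+y)^{-3/4}$, with $\dot y=Hy$. Then
\begin{align*}
 f_\sigma&=\sqrt3\,a^2H\,(1+\tfrac14y)(1+y)^{-5/4},\\
 f_{\sigma\sigma}/f&=3a^2(1+\tfrac14y)\bigl(\dot H+C_yH^2\bigr),
\end{align*}
where
\[
 C_y:=2+\frac y{4+y}-\frac{5y}{4(1+y)}>\frac34 .
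\]
Substitution into Eq.~(\ref{eq:Q}) gives
\begin{equation}
 Q=\tfrac98\kappa a^2hy+3(1+\tfrac14y)C_ya^2H^2+(7+\tfrac34y)K .
\end{equation}
This is positive for $K\ge0$. For $K=-1$ it is positive whenever $a^2H^2\ge28/9$.

\subsection{Monatomic Gas}

By Eq.~(\ref{eq:eos-gas}) we may take $f=(1+\zeta)^{-3/4}$, with $\dot\zeta=-2H\zeta$. Then $f_\sigma=\frac94a\beta Hf$, which is a constant multiple of $H(1+\zeta)^{-5/4}$. Hence
\[
 f_{\sigma\sigma}/f=\tfrac94a^2\bigl(\dot H+\tfrac{15}4\beta^2H^2\bigr),
\]
and
\begin{equation}
 Q=\frac{\kappa a^2h}2\left(\frac1{\beta^2}-\frac94\right)+\frac{135}{16}\beta^2a^2H^2+\frac{25}4K .
\end{equation}
In an expanding universe this is positive for $K\ge0$ and $\beta\le\frac23$. For $K=-1$ it is positive whenever $\kappa a^2h(\beta^{-2}-\frac94)\ge\frac{25}2$. For a cold gas, this says that the Jeans length is small compared with the curvature radius.

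\section{Derivation of the Bound with Heat Exchange}
\label{app:heat}

The derivation has four steps. The equations have real coefficients, so it suffices to consider real solutions.

\paragraph*{Step 1. The background.}
Put $\psi:=T/T_\gamma$. Equation~(\ref{eq:T}) gives $\psi'=-\psi+g_{\mathrm C}(1-\psi)$ and $\psi(0)=1$. Thus $0<\psi\le1$ and $\psi'\ge-\psi$. Furthermore,
\[
 \psi''=-(1+g_{\mathrm C})\psi'+g_{\mathrm C}'(1-\psi),\qquad \psi'(0)=-1 .
\]
Since $g_{\mathrm C}'\le-\frac52g_{\mathrm C}\le0$, it follows that $\psi'<0$. Now $\mu^2\propto\psi$ and $g=g_{\mathrm C}/\psi$. Writing $\lambda:=(\ln\mu^2)'$, we conclude that
\begin{equation}
 -1\le\lambda<0,\qquad g'\le0,\qquad g_{\mathrm d}'\le0 .
 \label{eq:mono}
\end{equation}

\paragraph*{Step 2. No growth below the Jeans length.}
For a solution of Eqs.~(\ref{eq:heat}), define
\begin{equation}
 F:=\frac{\delta'^2}{\mu^2}+\Bigl(1-\frac3{2\mu^2}\Bigr)\delta^2+\frac32\delta_T^2 .
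\end{equation}
Differentiation and~(\ref{eq:mono}) give
\begin{equation}
 F'=-(1+2g_{\mathrm d}+\lambda)\frac{\delta'^2}{\mu^2}+\frac{3\lambda}{2\mu^2}\delta^2-3g\delta_T^2\le0 .
 \label{eq:F}
\end{equation}
Wherever $\mu^2\ge3$, we have
\begin{equation}
 E_0:=\frac{\delta'^2}{\mu^2}+\delta^2+\frac32\delta_T^2\le2F .
 \label{eq:E0}
\end{equation}
The initial values of Result~\ref{res:heat} give $F(0)=\frac32\Theta^2$. Therefore $|\delta|\le\sqrt3\,|\Theta|$ as long as $\mu^2\ge3$.

\paragraph*{Step 3. Growth is never faster than $a$.}
We show that every solution satisfies
\begin{equation}
 \delta(N)^2\le e^{2(N-N_s)}E_0(N_s)\qquad\text{for }N\ge N_s .
 \label{eq:growth}
\end{equation}
Define $\nu$ and $b$ by $\nu(N_s)=b(N_s)=0$ and
\begin{equation}
 \nu'=\tfrac32-(\tfrac12+g_{\mathrm d})\nu-\nu^2,\qquad b'=\nu(1-b)-gb .
\end{equation}
The signs of the right-hand sides show that $0\le\nu\le1$ and $0\le b<1$. Differentiating once more gives
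\begin{align*}
 \nu''&=-(\tfrac12+g_{\mathrm d}+2\nu)\nu'-g_{\mathrm d}'\nu,\\
 b''&=-(\nu+g)b'+\nu'(1-b)-g'b .
\end{align*}
Since $\nu'(N_s)=\frac32$ and $b'(N_s)=0$, the inequalities~(\ref{eq:mono}) imply first $\nu'\ge0$ and then $b'\ge0$.

The function $D:=\exp\int_{N_s}^N\nu\,\dif N'$ solves Eq.~(\ref{eq:heat-a}) with $\mu=0$, and $D\le e^{N-N_s}$. Put
\[
 X:=\delta/D,\qquad Y:=\delta_T/D-\tfrac23bX .
\]
Equations~(\ref{eq:heat}) become
\begin{align*}
 X''&=-(\tfrac12+g_{\mathrm d}+2\nu)X'-\mu^2\bigl[(1+\tfrac23b)X+Y\bigr],\\
 Y'&=\tfrac23(1-b)X'-(\nu+g)Y .
\end{align*}
Now define
\begin{equation}
 E:=\frac{X'^2}{\mu^2}+(1+\tfrac23b)X^2+\frac{3Y^2}{2(1-b)} .
\end{equation}
All cross terms cancel in its derivative:
\begin{align}
 E'={}&-(1+2g_{\mathrm d}+4\nu+\lambda)\frac{X'^2}{\mu^2}+\frac23b'X^2\nonumber\\
 &+\frac{3Y^2}{2(1-b)^2}\bigl[b'-2(\nu+g)(1-b)\bigr].
\end{align}
The first term is nonpositive by~(\ref{eq:mono}). So is the last, because $b'\le\nu(1-b)$. Since $b'\ge0$, we obtain
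\[
 E'\le\frac{\frac23b'}{1+\frac23b}\,E .
\]
Thus $E/(1+\frac23b)$ is nonincreasing. It is at least $X^2$, and at $N_s$ it equals $E_0(N_s)$. This proves~(\ref{eq:growth}).

\paragraph*{Step 4. The impulse delivered by the seed.}
Write $\delta_T=\Theta e^{-\Gamma}+\tilde\delta_T$. The pair $(\delta,\tilde\delta_T)$ has zero initial values. It satisfies Eqs.~(\ref{eq:heat}) with the additional source $-\mu^2\Theta e^{-\Gamma}$ in Eq.~(\ref{eq:heat-a}). Hence
\begin{equation}
 \delta(N)=-\Theta\int_0^N\mathcal G(N,N_s)\,\mu_s^2\,e^{-\Gamma(N_s)}\,\dif N_s ,
 \label{eq:duhamel}
\end{equation}
where $\mu_s:=\mu(N_s)$. Here $\mathcal G(\cdot,N_s)$ is the density contrast of the solution of Eqs.~(\ref{eq:heat}) with $(\delta,\delta',\delta_T)=(0,1,0)$ at $N_s$. For that solution, $F(N_s)=E_0(N_s)=\mu_s^{-2}$.

In view of Step~2, we may assume $\mu(N)^2<3$. If $\mu_s^2\le3$, then~(\ref{eq:growth}) gives
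\[
 \mu_s^2|\mathcal G|\le\mu_se^{N-N_s}\le\sqrt3\,e^{N-N_s}.
\]
If $\mu_s^2>3$, let $N_J\in(N_s,N)$ be the time at which $\mu^2=3$. By~(\ref{eq:F}) and~(\ref{eq:E0}), $E_0(N_J)\le2\mu_s^{-2}$. Since $\lambda\ge-1$, we also have $e^{-N_J}\le3\mu_s^{-2}e^{-N_s}$. Applying~(\ref{eq:growth}) from $N_J$ gives
\[
 \mu_s^2|\mathcal G|\le\sqrt2\,\mu_s\,e^{N-N_J}\le\frac{3\sqrt2}{\mu_s}\,e^{N-N_s}\le\sqrt6\,e^{N-N_s}.
\]
In both cases $\mu_s^2|\mathcal G|\le\sqrt6\,e^{N-N_s}$. Equation~(\ref{eq:duhamel}) then yields $|\delta|\le\sqrt6\,Ia|\Theta|$, which completes the proof of~(\ref{eq:heatbound}).

\section{Comparison with the Plane-Wave Theory}
\label{app:compare}

\subsection{Relation between the Density Perturbations}

Reference~\cite{Miedema} uses the gauge-invariant quantity $\varepsilon^{\mathrm{phys}}_1:=\varepsilon_1-(\dot\varepsilon/\dot\theta)\theta_1$, where $\theta$ is the expansion of the fluid. We evaluate it on slices orthogonal to the flow. There the Euler equation fixes the lapse perturbation to be $-p_1/h$, and energy conservation becomes $\partial_t(a^3\varepsilon_{\mathrm c})=-a^3h\theta_1$. Since $\dot\varepsilon/\dot\theta=-Hh/\dot H$,
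\begin{equation}
 \varepsilon_1^{\mathrm{phys}}=\varepsilon_{\mathrm c}-\frac H{a^3\dot H}\,\partial_t(a^3\varepsilon_{\mathrm c}).
\end{equation}
After decoupling, the contrast $\delta_\varepsilon:=\varepsilon^{\mathrm{phys}}_1/\varepsilon$ of Ref.~\cite{Miedema} is therefore
\begin{equation}
 \delta_\varepsilon=\delta+t\dot\delta .
 \label{eq:relation}
\end{equation}
In particular, $\delta_\varepsilon\ge\delta$ for the solution~(\ref{eq:core}), so that it meets the formation criterion of Ref.~\cite{Miedema} as well.

For a Fourier mode, put $\xi:=q\ell$, $\xi_0:=qR$, and $\delta_*:=-\frac35\Theta$. Equation~(\ref{eq:chi-wave}) and its general solution are
\begin{subequations}
\begin{align}
 &\delta_{\xi\xi}+(1-6/\xi^2)\delta=\delta_*,\label{eq:mode}\\
 &\delta=\delta_*(1+6/\xi^2)+C_1\xi j_2(\xi)+C_2\xi n_2(\xi),\label{eq:modesol}
\end{align}
\end{subequations}
where $j_l$ and $n_l$ are the spherical Bessel functions. Equation~(\ref{eq:relation}) reads $\delta_\varepsilon=\delta-\frac13\xi\delta_\xi$. Differentiating it and using~(\ref{eq:mode}) gives
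\begin{equation}
 \delta-\delta_*=\frac3\xi\Bigl(\partial_\xi\delta_\varepsilon+\frac{2\delta_\varepsilon}\xi\Bigr).
 \label{eq:inverse}
\end{equation}
One more differentiation gives
\begin{equation}
 \partial_\xi^2\delta_\varepsilon-\frac2\xi\partial_\xi\delta_\varepsilon+\Bigl(1-\frac{10}{\xi^2}\Bigr)\delta_\varepsilon=\delta_* .
\end{equation}
In the notation of Ref.~\cite{Miedema}, $\xi=2\mu_{\mathrm m}\tau^{-1/3}$, and this is exactly the equation integrated there. Thus~(\ref{eq:modesol}) and~(\ref{eq:relation}) solve it in closed form.

\subsection{Initial Values and Growth Rates}

At late times, Eq.~(\ref{eq:mode}) gives $\delta=A(a+\frac16\xi_0^2)+O(a^{-1})$ for some constant $A$. To find $A$, put $\hat\jmath:=\xi j_2(\xi)$ and integrate $(\hat\jmath\,\delta_\xi-\hat\jmath_\xi\,\delta)_\xi=\hat\jmath\,\delta_*$ from $0$ to $\xi_0$. With $\hat\jmath\approx\xi^3/15$ near zero, the result is
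\begin{equation}
 \tfrac13A\xi_0^2=\Bigl[\delta_*(2+\cos\xi-3j_0)+\hat\jmath_\xi\,\delta-\hat\jmath\,\delta_\xi\Bigr]_{\xi=\xi_0}.
 \label{eq:A}
\end{equation}
For our initial values, $\delta=\delta_\xi=0$, this gives
\begin{equation}
 A=-\frac95\,\Theta\,\frac{2+\cos\xi_0-3j_0(\xi_0)}{\xi_0^2}.
\end{equation}
The largest value is $|A|=0.218\,|\Theta|$, at $\xi_0\approx4.3$.

Reference~\cite{Miedema} instead starts from $\delta_\varepsilon\approx0$ and $\dot\delta_\varepsilon=0$. By~(\ref{eq:inverse}) and~(\ref{eq:relation}), the values $\delta_\varepsilon=\dot\delta_\varepsilon=0$ mean that
\begin{equation}
 \delta(t_\dec)=-\tfrac35\Theta,\qquad \dot\delta(t_\dec)=-\delta(t_\dec)/t_\dec .
\end{equation}
On slices orthogonal to the flow, the gas therefore starts with a density contrast of $0.12$ when $\Theta=-0.2$. For these initial values, Eq.~(\ref{eq:A}) gives
\begin{subequations}
\label{eq:AM}
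\begin{align}
 A&=-\frac95\,\Theta\,\frac{2-2j_0(\xi_0)-5j_2(\xi_0)}{\xi_0^2},\\
 \delta_\varepsilon&=A\bigl(\tfrac53a+\tfrac16\xi_0^2\bigr)+O(a^{-1}).
\end{align}
\end{subequations}
A wavelength of $6.4\,$pc corresponds to $\xi_0=5.15$. With $\Theta=-0.2$ one finds $A=0.0246$, and $\delta_\varepsilon=1$ at $a\approx22$, or $z\approx49$. This reproduces the numerical result of Ref.~\cite{Miedema}. The largest late-time rate for a plane wave is $\delta_\varepsilon/a=0.205\,|\Theta|$.

The optimization over all seeds can be carried out for these initial values too. The numerator in~(\ref{eq:AM}) equals $2+3j_0-5(3j_1/\xi_0)$. This is the Fourier transform of a point mass, a spherical shell, and a uniform ball, with masses $2$, $3$, and $-5$ and outer radius $R$. Division by $q^2$ gives their Coulomb potential, which vanishes for $r>R$. With $\varrho:=r/R$, it follows that
\begin{equation}
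 \lim_{a\to\infty}\frac{\delta_\varepsilon}a=-\frac32\int_0^1\varrho\,(4-9\varrho+5\varrho^3)\,M_{\varrho R}\,\dif\varrho .
\end{equation}
The weight has zero integral and changes sign once, at $\varrho_0=(\sqrt{105}-5)/10$. Hence the optimal bound is
\begin{equation}
 \Bigl|\lim_{a\to\infty}\frac{\delta_\varepsilon}a\Bigr|\le\bigl(6\varrho_0^2-9\varrho_0^3+3\varrho_0^5\bigr)\eta=0.471\,\eta .
\end{equation}
It is attained by a cold core of radius $\varrho_0R$ in a hot shell. So, with the variable and the initial values of Ref.~\cite{Miedema}, the optimal seed grows $2.3$ times faster than the best plane wave.

\begin{thebibliography}{99}

\bibitem{Miedema} P.~G. Miedema, \emph{Earliest Structures in the Universe can be explained by a Relativistic Cosmological Perturbation Theory}, arXiv:2501.18658 (version dated April 1, 2026).

\bibitem{Lifshitz} E.~M. Lifshitz, J. Phys. (USSR) \textbf{10}, 116 (1946).

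\bibitem{Bardeen} J.~M. Bardeen, Phys. Rev. D \textbf{22}, 1882 (1980).

\bibitem{KS} H. Kodama and M. Sasaki, Prog. Theor. Phys. Suppl. \textbf{78}, 1 (1984).

\bibitem{MFB} V.~F. Mukhanov, H.~A. Feldman, and R.~H. Brandenberger, Phys. Rep. \textbf{215}, 203 (1992).

\bibitem{Mukhanov} V. Mukhanov, \emph{Physical Foundations of Cosmology} (Cambridge University Press, 2005), Chap.~7.

\bibitem{Weinberg} S. Weinberg, \emph{Gravitation and Cosmology} (Wiley, 1972), Sec.~15.9.

\bibitem{GnedinHui} N.~Y. Gnedin and L. Hui, Mon. Not. R. Astron. Soc. \textbf{296}, 44 (1998).

\bibitem{Nusser} A. Nusser, \emph{Analytic solutions for coupled linear perturbations}, arXiv:astro-ph/0002317.

\bibitem{BB} S. Bashinsky and E. Bertschinger, Phys. Rev. D \textbf{65}, 123008 (2002), arXiv:astro-ph/0202215.

\bibitem{AR} P.~T. Allen and A.~D. Rendall, \emph{Asymptotics of linearized cosmological perturbations}, arXiv:0906.2517.

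\bibitem{NB} S. Naoz and R. Barkana, Mon. Not. R. Astron. Soc. \textbf{362}, 1047 (2005), arXiv:astro-ph/0503196.

\bibitem{Liu} C. Liu, \emph{Fully nonlinear gravitational instabilities for expanding Newtonian universes with inhomogeneous pressure and entropy: Beyond the Tolman's solution}, arXiv:2210.04657.

\bibitem{BFW} L. Bernhardt, D. Fajman, and Z. Wyatt, \emph{Nonlinear stability of Einstein-de Sitter universes}, arXiv:2607.09326.

\bibitem{Helgason} S. Helgason, \emph{Groups and Geometric Analysis} (Academic Press, 1984), Chap.~II.

\bibitem{John} F. John, Manuscripta Math. \textbf{28}, 235 (1979).

\bibitem{Szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed. (American Mathematical Society, 1975), Sec.~7.31.

\bibitem{Peebles} P.~J.~E. Peebles, Astrophys. J. \textbf{142}, 1317 (1965).

\bibitem{Lewis} A. Lewis, \emph{Linear effects of perturbed recombination}, arXiv:0707.2727.

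\bibitem{VH} T. Venumadhav and C. Hirata, \emph{Stability of small-scale baryon perturbations during cosmological recombination}, arXiv:1409.1240.

\bibitem{JW} B.~J.~T. Jones and R.~F.~G. Wyse, Astron. Astrophys. \textbf{149}, 144 (1985).

\end{thebibliography}

\end{document}
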